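\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[The generic zero mass theorem]{A short proof of the generic zero mass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ and $\psi$ be in the Cegrell classes of $\B^n$ and $\B^m$, and let $\varphi$ have zero Lelong number at the origin. Deng, Li, Liu, Wang and Zhou proved that the Monge-Amp\`ere measure of $\max\{\varphi(z),\psi(Az)\}$ does not charge the origin, unless the linear map $A$ belongs to a pluripolar set. We give a short proof of this theorem. One integration by parts bounds the mass by an integral of $-\psi(Az)$ against a measure independent of $A$, and an average over $A$ then gives the pluripolarity. The argument stays in dimension $n$ and allows $\psi$ to be any negative plurisubharmonic function. We also obtain short proofs of their theorem on mixed masses and of their estimate in terms of the log truncated threshold.
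\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lelong number and the residual Monge-Amp\`ere mass are two basic invariants of a plurisubharmonic (psh) singularity. The zero mass conjecture of Guedj and Rashkovskii \cite[Question 7]{DGZ16} predicted that, for an isolated singularity, the second vanishes whenever the first does. This is true if the function is bounded below by a multiple of $\log|z|$ \cite{Wi05}, but Li and Xia \cite{LX26} have recently found counterexamples in all dimensions $n\geq2$. Earlier, Deng, Li, Liu, Wang and Zhou \cite{DLLWZ} had shown that a generic form of the conjecture holds throughout the Cegrell class. The purpose of this note is to simplify the proof of their result.

We write $\B^n$ for the unit ball of $\mc^n$ and $\E(\B^n)$ for its Cegrell class (Definition \ref{def:cegrell}). The operator $dd^c$ is normalized by $(dd^c\log|z|)^n=\delta_0$.

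\begin{defn}
If $\varphi$ is in the Cegrell class near $0\in\mc^n$, its $j$-th Lelong number is
\[
\nu_j(\varphi):=\int_{\{0\}}(dd^c\varphi)^j\wedge(dd^c\log|z|)^{n-j},\qquad 1\leq j\leq n.
\]
\end{defn}

Thus $\nu_1$ is the usual Lelong number and $\nu_n$ is the residual mass. For a linear map $A:\mc^n\to\mc^m$ and a function $\psi$ on $\B^m$, we put $A^*\psi(z)=\psi(Az)$, which is defined near $0$. The main theorem is the following.

\begin{thm}\label{thm:main}
Let $n,m\geq1$, let $\varphi\in\E(\B^n)$ satisfy $\nu_1(\varphi)=0$, and let $\psi\leq0$ be psh on $\B^m$, $\psi\not\equiv-\infty$. Then
\[
\nu_n(\max\{\varphi,A^*\psi\})=0
\]
for all $A\in\Hom(\mc^n,\mc^m)\cong\mc^{nm}$ outside a pluripolar set.
\end{thm}

For $\psi\in\E(\B^m)$ this is \cite[Theorem 1.1]{DLLWZ}.

Here is the idea of the proof. The function $u=\max\{\varphi,A^*\psi\}$ dominates both $\varphi$ and $A^*\psi$. We use the first bound in $n-1$ factors of $(dd^cu)^n$ and the second bound in the remaining factor. After normalization, this gives
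\[
\nu_n(u)\leq-\int\psi(Az)\,d\sigma_t(z)\qquad(t>0),
\]
with positive measures $\sigma_t$ that depend on $\varphi$ but not on $A$. The right side is linear in $\psi$, and its negative is evidently psh in $A$. The mean of $\psi(Az)$ over $A$ is radial in $z$, so it has at most a logarithmic pole. This forces the right side to tend to $0$ in $L^1$ as $t\to\infty$. Summing along a subsequence produces a psh function which is $-\infty$ at every exceptional $A$.

The same argument gives the mixed version \cite[Theorem 1.2]{DLLWZ}.

\begin{thm}\label{thm:mixed}
Let $n\geq2$ and $\varphi,\psi\in\E(\B^n)$, with $\nu_1(\varphi)=0$. Then for all $A\in\Hom(\mc^n,\mc^n)$ outside a pluripolar set,
\[
\int_{\{0\}}(dd^c\varphi)^j\wedge(dd^cA^*\psi)^{n-j}=0,\qquad 1\leq j\leq n-1.
\]
\end{thm}

The third theorem of \cite{DLLWZ} concerns the following invariant, which was introduced there.

\begin{defn}
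The \emph{log truncated threshold} of a psh function $\varphi$ at $0$ is
\[
lt(\varphi,0):=\liminf_{r\to0}\ \lim_{\varepsilon\to0}\ \sup_{r-\varepsilon<|z|<r+\varepsilon}\frac{\varphi(z)}{\log|z|}\in[0,+\infty].
\]
\end{defn}

\begin{thm}\label{thm:estimate}
Let $n\geq2$ and let $\varphi$ be psh on $\B^n$ with $\gamma:=lt(\varphi,0)<+\infty$. If $\beta_1,\dots,\beta_{n-1}\geq0$ have sum $1$, then
\[
\nu_n(\varphi)\leq\prod_{j=1}^{n-1}\big(\gamma^{n-j}\nu_j(\varphi)\big)^{\beta_j}.
\]
\end{thm}

For $\gamma>0$ the right side equals $\gamma^n\prod_j(\nu_j(\varphi)/\gamma^j)^{\beta_j}$, so this is \cite[Theorem 1.3]{DLLWZ}.

The note is organized as follows. In \S\ref{sec:vanishing} we prove Theorems \ref{thm:main} and \ref{thm:mixed}, and in \S\ref{sec:estimate} we prove Theorem \ref{thm:estimate}. No result of \cite{DLLWZ} is used. In \S\ref{sec:relations} we compare the proofs and identify the ideas taken from earlier work.

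\section{Vanishing of residual masses for generic linear maps}\label{sec:vanishing}

We first recall the classes introduced in \cite{Ce04}. Unless indicated otherwise, functions are defined on $\B^n$ and integrals are taken over $\B^n$.

\begin{defn}\label{def:cegrell}
The class $\E_0$ consists of the bounded psh functions $u\leq0$ that tend to $0$ at $\partial\B^n$ and satisfy $\int(dd^cu)^n<\infty$. The class $\F$ consists of the psh limits of decreasing sequences $u^k\in\E_0$ with $\sup_k\int(dd^cu^k)^n<\infty$. The class $\E=\E(\B^n)$ consists of the psh functions $u\leq 0$ that agree, on each compact subset of $\B^n$, with some element of $\F$.
\end{defn}

We use the following foundational facts about these classes.

\begin{itemize}
\item[(C1)] $\E_0\subset\F\subset\E$ are convex cones, and each is stable under taking the maximum with a psh function $\leq0$ \cite[\S4]{Ce04}. Membership in $\E$ is a local property \cite{Bl06}. In particular, $M^*u\in\E$ if $u\in\E$ and $M$ is an invertible linear map with $\|M\|\leq1$.

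\item[(C2)] For $u_1,\dots,u_n\in\E$, the product $dd^cu_1\wedge\dots\wedge dd^cu_n$ is a positive Radon measure. It is local, symmetric, multilinear, invariant under linear changes of coordinates, and continuous along decreasing sequences. It has finite total mass if all $u_j\in\F$. If $h\in\E_0$ and $u_j^k\in\E_0$ decrease to $u_j\in\F$, then
\[
\int h\,dd^cu_1^k\wedge\dots\wedge dd^cu_n^k\longrightarrow\int h\,dd^cu_1\wedge\dots\wedge dd^cu_n .
\]
See \cite[\S\S4--5, in particular Proposition 5.1]{Ce04}.

\item[(C3)] Integration by parts holds in $\E_0$. That is, if $u_0,\dots,u_n\in\E_0$ and $T=dd^cu_2\wedge\dots\wedge dd^cu_n$, then
\[
\int-u_0\,dd^cu_1\wedge T=\int du_0\wedge d^cu_1\wedge T=\int-u_1\,dd^cu_0\wedge T .
\]
See \cite[\S3 and \S5]{Ce04}, and also \cite[\S2]{DH14}.
\end{itemize}

For $u_0,\dots,u_n\in\F$ we set
\begin{align*}
I(u_0,u_1,\dots,u_n)&:=\int-u_0\,dd^cu_1\wedge\dots\wedge dd^cu_n\in[0,+\infty],\\
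\tau(u_1,\dots,u_n)&:=\int_{\{0\}}dd^cu_1\wedge\dots\wedge dd^cu_n\in[0,+\infty).
\end{align*}
We also put
\[
L:=\log|z|\in\F,\qquad g_t:=\max\{L/t,-1\}\in\E_0\quad(t>0).
\]
The functions $-g_t$ increase to $1$ as $t\searrow0$, and decrease to the indicator function of $\{0\}$ as $t\nearrow\infty$. Hence
\begin{equation}\label{eq:tau}
I(g_t,u_1,\dots,u_n)\searrow\tau(u_1,\dots,u_n)\qquad\text{as }t\nearrow\infty.
\end{equation}

The next lemma is known (see \S\ref{sec:relations}). We include its proof.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] $I$ is symmetric in its $n+1$ arguments. Both $I$ and $\tau$ are non-increasing in each argument.
\item[(b)] Let $n\geq2$ and $u,v\in\F$, and put $a_j=\int_{\{0\}}(dd^cu)^j\wedge(dd^cv)^{n-j}$. If one of $a_1,\dots,a_{n-1}$ vanishes, then they all do.
\end{itemize}
\end{lem}

\begin{proof}
(a) On $\E_0$, the function $I$ is symmetric by (C3). It is clearly non-increasing in $u_0$, hence in every argument. Now let $u_j^k\in\E_0$ decrease to $u_j\in\F$. The numbers $I(u_0^l,u_1^k,\dots,u_n^k)$ increase with both $k$ and $l$. By (C2) and monotone convergence,
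\begin{equation}\label{eq:limit}
\lim_kI(u_0^k,\dots,u_n^k)=\sup_l\sup_kI(u_0^l,u_1^k,\dots,u_n^k)=I(u_0,\dots,u_n).
\end{equation}
So $I$ is symmetric on $\F$, and monotonicity follows as before. For $\tau$, use \eqref{eq:tau}.

(b) Let $w$ denote a list of $n-2$ functions. If $u$, $v$ and the entries of $w$ are in $\E_0$, then (C3) and the Cauchy-Schwarz inequality give
\[
I(u,v,g_t,w)^2\leq I(u,u,g_t,w)\,I(v,v,g_t,w).
\]
This extends to $\F$ by \eqref{eq:limit}; all three terms remain finite because $g_t$ is bounded. Take for $w$ the list of $j-1$ copies of $u$ and $n-j-1$ copies of $v$, and let $t\to\infty$. We get $a_j^2\leq a_{j+1}a_{j-1}$ for $1\leq j\leq n-1$. Since $a_0,\dots,a_n$ are finite, the claim follows.
\end{proof}

Let $D\subset\Hom(\mc^n,\mc^m)$ be the open unit ball for the operator norm. For $A\in D$, the function $A^*\psi$ is defined on all of $\B^n$. Theorems \ref{thm:main} and \ref{thm:mixed} both come from the following statement.

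\begin{prop}\label{prop:key}
Let $n\geq2$, let $\varphi\in\F$ satisfy $\nu_1(\varphi)=0$, and let $\psi\leq0$ be psh on $\B^m$, $\psi\not\equiv-\infty$. There is a psh function $G\not\equiv-\infty$ on $D$ with the following property. If $G(A)>-\infty$, then
\[
\tau(u,\varphi,\dots,\varphi)=0\qquad\text{for every }u\in\F\text{ with }u\geq A^*\psi .
\]
\end{prop}

\begin{proof}
We proceed in three steps.

\medskip\noindent\emph{Step 1. A bound that is linear in $\psi$.} Put
\[
\sigma_t:=dd^cg_t\wedge(dd^c\varphi)^{n-1},\qquad G_t(A):=\int\psi(Az)\,d\sigma_t(z)\leq0\quad(A\in D).
\]
The measure $\sigma_t$ is positive and finite, and it does not depend on $A$. By the theorems of Fatou and Tonelli, $G_t$ is psh or identically $-\infty$. If $u\in\F$ and $u\geq A^*\psi$, then \eqref{eq:tau} and the symmetry of $I$ give
\begin{equation}\label{eq:key}
\tau(u,\varphi,\dots,\varphi)\leq I(g_t,u,\varphi,\dots,\varphi)=\int-u\,d\sigma_t\leq-G_t(A)\qquad\text{for all }t>0.
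\end{equation}

\medskip\noindent\emph{Step 2. $G_t\to0$ in $L^1(D)$ as $t\to\infty$.} Let $\lambda$ be Lebesgue measure on $D$, and put
\[
\bar\psi(z):=\int_D\psi(Az)\,d\lambda(A),\qquad z\in\B^n.
\]
For $z\neq0$, the linear map $A\mapsto Az$ is onto $\mc^m$. It therefore carries $\lambda$ to a measure with bounded density, supported in $\{|w|\leq|z|\}\Subset\B^m$. As $\psi$ is locally integrable, $\bar\psi(z)$ is finite. The function $\bar\psi$ is psh, and it is radial because $\lambda$ is invariant under $A\mapsto AU$ for unitary $U$. Thus $\bar\psi$ is a finite convex function of $L\in(-\infty,0)$. Such a function has an affine minorant, so $-\bar\psi\leq C(1-L)$ for some $C>0$. By Tonelli's theorem and the symmetry of $I$,
\[
\int_D|G_t|\,d\lambda=\int-\bar\psi\,d\sigma_t\leq C\sigma_t(\B^n)+C\,I(g_t,L,\varphi,\dots,\varphi).
\]
The last term tends to $C\nu_{n-1}(\varphi)$ by \eqref{eq:tau}. This limit is $0$, by Lemma \ref{lem:basic}(b) for the pair $\varphi,L$. For the other term, $g_t\geq L/t$ and Lemma \ref{lem:basic}(a) give
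\[
\sigma_t(\B^n)=\lim_{s\to0}I(g_s,g_t,\varphi,\dots,\varphi)\leq\frac1t\int dd^cL\wedge(dd^c\varphi)^{n-1}\longrightarrow0 .
\]

\medskip\noindent\emph{Step 3. Summation.} Choose $t_k$ with $\int_D|G_{t_k}|\,d\lambda\leq2^{-k}$ and let $G:=\sum_{k\geq1}G_{t_k}$. This is an integrable decreasing limit of psh functions, so it is psh and not identically $-\infty$. Suppose that $\tau(u,\varphi,\dots,\varphi)=\delta>0$ for some $u\in\F$ with $u\geq A^*\psi$. By \eqref{eq:key}, every term $G_{t_k}(A)$ is at most $-\delta$, and so $G(A)=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A locally pluripolar subset of $\mc^{nm}$ is pluripolar, by Josefson's theorem \cite{Jo78}. It is therefore enough to treat $\|A\|<R$ for each fixed $R\geq1$.

Point masses at $0$ are unchanged by dilations. Replacing $\varphi(z)$ by $\varphi(z/R)$, which lies in $\E$ by (C1), and $A$ by $A/R$, we reduce to $A\in D$. Since only the germ of $\varphi$ at $0$ matters, we may also assume that $\varphi\in\F$.

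Then $u:=\max\{\varphi,A^*\psi\}$ is in $\F$ and dominates both $\varphi$ and $A^*\psi$. If $n=1$, Lemma \ref{lem:basic}(a) gives $\nu_1(u)\leq\nu_1(\varphi)=0$ for every $A$. If $n\geq2$, that lemma and Proposition \ref{prop:key} give
\[
\nu_n(u)=\tau(u,\dots,u)\leq\tau(u,\varphi,\dots,\varphi)=0
\]
for all $A$ outside the pluripolar set $\{G=-\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
As above, we may assume $\varphi\in\F$ and $A\in D$. After discarding a pluripolar set, we have $G(A)>-\infty$ and $\det A\neq0$. By (C1), $A^*\psi\in\E$, so it agrees near $0$ with some $v\in\F$. The function $u:=\max\{v,A^*\psi\}\in\F$ dominates $A^*\psi$ and equals it near $0$. Proposition \ref{prop:key} gives $\tau(u,\varphi,\dots,\varphi)=0$. Now apply Lemma \ref{lem:basic}(b) to the pair $\varphi,u$.
\end{proof}

\section{The estimate by the log truncated threshold}\label{sec:estimate}

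This estimate needs only Stokes' theorem and the monotonicity of $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
We first reduce to $\varphi\in\F$. The threshold and the numbers $\nu_j$ are unchanged by a dilation and by the addition of a constant, so we may assume $\varphi\leq-1$. Since $\gamma<\infty$, there are $\rho\in(0,1)$ and $N>0$ such that $\varphi>NL$ near the sphere $\{|z|=\rho\}$. Replace $\varphi$ by $\max\{\varphi,NL\}$ on $\{\rho<|z|<1\}$. The new function is psh, has the same germ at $0$, and equals $NL$ near $\partial\B^n$. By Stokes' theorem its truncations $\max\{\varphi,-k\}$ have total mass $N^n$. Hence it belongs to $\F$.

Fix $c>\gamma$ and put $u:=\max\{\varphi,cL\}\in\F$. By the definition of $\gamma$, there are radii $r_k\to0$ such that $u=\varphi$ near each sphere $\{|z|=r_k\}$. The convolution regularizations of $u$ and $\varphi$ also agree near that sphere, so Stokes' theorem and (C2) yield
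\[
\int_{\{|z|<r_k\}}(dd^c\varphi)^n=\int_{\{|z|<r_k\}}(dd^cu)^n .
\]
Letting $k\to\infty$, we get $\nu_n(\varphi)=\nu_n(u)$. Now use $u\geq\varphi$ in $j$ arguments of $\tau$ and $u\geq cL$ in the others. Lemma \ref{lem:basic}(a) gives
\[
\nu_n(\varphi)=\tau(u,\dots,u)\leq c^{\,n-j}\nu_j(\varphi),\qquad1\leq j\leq n-1 .
\]
Let $c\searrow\gamma$ and take the geometric mean of these bounds with weights $\beta_j$.
\end{proof}

\section{Relations to earlier work}\label{sec:relations}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{DLLWZ}. It first shows that $\max\{\varphi(z),\psi(w)\}$ is in the Cegrell class in dimension $n+m$, and then slices by Crofton's formula to obtain the result for almost every $A$. To reach a pluripolar set, it follows Demailly's proof of Siu's semicontinuity theorem \cite[Chapter III]{Dem}. This requires fibre integrals of Monge-Amp\`ere measures that vary with $A$, two successive regularizations, Kiselman's minimum principle and the pluripolarity of negligible sets. Theorem \ref{thm:mixed} is then deduced with a formula of B\l{}ocki for the Monge-Amp\`ere measure of a maximum, and Theorem \ref{thm:estimate} by letting the number of auxiliary variables tend to infinity.

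None of these steps occurs above. The new point is inequality \eqref{eq:key}, in which the measure is independent of $A$. Because of it, plurisubharmonicity in $A$ is immediate, and isolated and non-isolated singularities are treated together.

The other ingredients have known sources.
\begin{itemize}
\item Lemma \ref{lem:basic}(b) and its Cauchy-Schwarz proof come from Cegrell \cite[Lemma 5.4]{Ce04} and Demailly and Pham \cite[Lemma 2.1]{DH14}; see also \cite{KR21}. The same inequality is used in \cite{DLLWZ}. The monotonicity of $\tau$ is the form of Demailly's comparison theorem valid in the Cegrell class \cite[Lemma 4.1]{ACCP}.
\item Testing against $g_t$, integrating by parts and inserting a lower bound is the argument that Wiklund \cite[\S2]{Wi05} gives, and attributes to Cegrell, for functions $\varphi\geq C\log|z|$. Section \ref{sec:estimate} is that argument preceded by Stokes' theorem. In \S\ref{sec:vanishing} the logarithmic lower bound is available only after averaging over $A$.
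\item Averaging over linear maps, and building a psh function with prescribed poles as a rapidly convergent series, are classical devices. Potential-theoretic control of exceptional linear sections appears, for example, in \cite{MSS81}.
\end{itemize}

\begin{rem}
For $n=m\geq2$ the exceptional set in Theorem \ref{thm:main} can be nonempty. Take $\varphi=\psi$ to be the function of Li and Xia \cite{LX26}, which has an isolated singularity with $\nu_1(\varphi)=0$ and $\nu_n(\varphi)=1$. Then the identity map is exceptional.
\end{rem}

\end{document}
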